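\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Reductivity of spherical curves]{Spherical curves with fewer than 96 crossings have reductivity at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reductivity of a spherical curve is the least number of non-Seifert splices that make it reducible.
Shimizu asked whether it is always at most three.
We prove this for all curves with at most $95$ crossings; the general case remains open.
We also characterize the curves of reductivity four, and we answer a question of Ito and Takimura on simultaneous splices in the negative.
\end{abstract}

\maketitle

\section{Introduction}

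A \textit{spherical curve}, or \textit{knot projection}, is a generic immersed circle $P$ in $S^2$ with at least one crossing.
We orient $P$ and write $c(P)$ for its number of crossings.
The crossings divide $P$ into \textit{edges}, and the components of $S^2-P$ are its \textit{regions}.
A region with $k$ sides is a \textit{$k$-gon}.
The curve $P$ is \textit{reducible} if some simple closed curve crosses $P$ at one crossing and meets it nowhere else.
It is \textit{prime} if it is not a connected sum of two spherical curves.

A crossing can be spliced in two ways.
The \textit{Seifert splice} respects the orientation and produces two closed curves.
The \textit{non-Seifert splice}, also called the inverse-half-twisted splice, produces one.
The \textit{reductivity} $r(P)$ is the least number of successive non-Seifert splices that make $P$ reducible.
A.~Shimizu \cite{red} proved that $r(P)\le 4$ for every $P$, and asked:
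\textit{Is $r(P)\le 3$ for every spherical curve $P$?}

Ito and Takimura \cite{IT} characterized the curves with $r(P)\le 2$.
Onoda and Shimizu \cite{OS} treated the curves with at most ten crossings.
Unavoidable sets for a curve of reductivity four were found in \cite{red}, \cite{OS} and \cite{KS}.
Kashiwabara and Shimizu \cite{KS} also showed that the question cannot be answered by looking at bigons and trigons alone.

A corner of a region is \textit{coherent} if one of its two edges enters the crossing and the other leaves it.
A region is \textit{coherent} if all its corners are coherent, and \textit{alternating} if none is.
Two crossings $a$ and $b$ are \textit{interlaced} if $P$ meets them in the order $a,b,a,b$.
An edge is \textit{linked} if its two ends are interlaced.
A side of a region is \textit{loaded} if it is linked and the region across it is an alternating $4$-gon.
We call a region \textit{heavy} if it is a coherent $4$-gon with at least three loaded sides, or a coherent $5$-gon with five loaded sides.
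Our main result is the following.

\begin{thm}\label{main}
A prime spherical curve of reductivity four has at least $24$ heavy regions, and no two of its heavy regions share a crossing.
\end{thm}

\noindent We prove it in Section \ref{proof-s}, together with the following corollary.

\begin{cor}\label{small}
We have $r(P)\le 3$ in each of the following cases:
\begin{enumerate}
\item $c(P)\le 95$;
\item $P$ is prime and at most $59$ of its regions are $4$-gons;
\item $P$ is prime and no coherent $4$-gon or $5$-gon of $P$ is adjacent to three alternating $4$-gons.
\end{enumerate}
\end{cor}

\begin{rem}
These results do not settle Shimizu's question.
We neither exclude nor construct a curve of reductivity four with $96$ or more crossings.
\end{rem}

Following a suggestion of Taniyama, Ito and Takimura \cite{IT} also considered the least number $t(P)$ of splices, of either kind and performed simultaneously, that turn $P$ into a reducible spherical curve.
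Clearly $t(P)\le r(P)$.
We show that the two invariants take the value four on the same curves, and that short circles detect these curves.

A \textit{$k$-circle} of $P$ ($k\ge 1$) is a simple closed curve $\gamma$ that meets $P$ in exactly $k$ points, all of them crossings, and passes through each from one corner to the opposite corner.
Thus $P$ is reducible exactly when it has a $1$-circle.
Let $H(\gamma)$ be the graph whose vertices are the crossings on $\gamma$ and whose edges are the interlaced pairs.
The \textit{claw} is the graph $K_{1,3}$, and the \textit{paw} is a triangle with one pendant edge.

\begin{thm}\label{char}
For a spherical curve $P$, the following are equivalent.
\begin{enumerate}
\item $r(P)=4$.
\item $t(P)=4$.
\item $P$ has no $1$-circle and no $2$-circle, the graph of every $3$-circle has no edge, and the graph of no $4$-circle is a path, a claw or a paw.
\end{enumerate}
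\end{thm}

Ito and Takimura asked whether $t(P)\le 2$ for every $P$ \cite[Question 3]{IT}.
The answer is no.

\begin{thm}\label{torus}
For $\ell\ge 1$, the standard projection $P$ of the $(3,3\ell+1)$-torus knot has $t(P)=3$.
\end{thm}

\noindent The weaker equality $r(P)=3$ for these curves is in \cite{OS}.

Section \ref{prop-s} relates splices to the graphs $H(\gamma)$.
Section \ref{proof-s} proves Theorem \ref{main} and Corollary \ref{small}.
Section \ref{sim-s} treats simultaneous splices and proves Theorems \ref{char} and \ref{torus}.

\section{Properties of splices}\label{prop-s}

At each crossing two opposite corners are coherent, and the other two are a source and a sink.
The non-Seifert splice opens a channel between the two coherent corners.
The Seifert splice opens one between the source and the sink.

The first lemma is a form of Rosenstiehl's description of interlacement \cite{Ros}.
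Its proof uses the technique of \cite[Section 3]{rcc}: splice at a crossing, and give one of the two resulting curves a checkerboard coloring.

\begin{lem}\label{parity}
Let $\gamma$ be a circle of $P$ and $c$ any crossing of $P$.
The number of crossings on $\gamma$ that are interlaced with $c$ is odd if and only if $\gamma$ passes through $c$ by way of its coherent corners.
\end{lem}

\begin{proof}
The Seifert splice at $c$ gives two closed curves $P_1$ and $P_2$.
Color $S^2-P_1$ in checkerboard fashion and travel once around $\gamma$.
At a crossing $d\ne c$ on $\gamma$, the color changes if and only if exactly one of the two strands through $d$ lies on $P_1$, that is, if and only if $d$ is interlaced with $c$.
If $\gamma$ passes through the coherent corners at $c$, it crosses each of $P_1$ and $P_2$ once near $c$, and the color changes.
Otherwise it does not change near $c$.
The total number of changes is even.
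\end{proof}

If a crossing is interlaced with no other crossing, then the curves $P_1$ and $P_2$ above are disjoint, and so $P$ is reducible.
Part (1) of the next lemma is the well-known local complementation rule.

\begin{lem}\label{local}
Let $P'$ be obtained from $P$ by the non-Seifert splice at $c$.
\begin{enumerate}
\item The splice changes whether two other crossings are interlaced if and only if both are interlaced with $c$ in $P$.
\item Let $\gamma$ be a circle of $P$. If $c$ is not on $\gamma$, or if $c$ has odd degree in $H(\gamma)$, then $\gamma$ is a circle of $P'$.
\end{enumerate}
\end{lem}

\begin{proof}
The splice turns the Gauss word $cXcY$ into $X^{-1}Y$, where $X^{-1}$ is $X$ read backwards.
This affects a pair of letters exactly when each occurs once in $X$, which proves (1).
If $c$ has odd degree in $H(\gamma)$, then by Lemma \ref{parity} the circle runs along the channel opened by the splice.
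This proves (2).
\end{proof}

\begin{prop}\label{upper}
We have $r(P)\le 3$ if $P$ has a circle $\gamma$ such that $H(\gamma)$
\begin{enumerate}
\item has at most two vertices, or
\item has three vertices and at least one edge, or
\item has four vertices and is a path, a claw or a paw.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $P$ is not reducible, and we use Lemma \ref{local} throughout.
Splicing at a leaf of $H(\gamma)$ simply deletes that leaf.
Hence $r(P)\le k-1$ if $H(\gamma)$ is a tree with $k$ vertices.
If $H(\gamma)$ is a paw, the splice at its vertex of degree three leaves a path with three vertices, so $r(P)\le 3$.

Suppose that $H(\gamma)$ consists of two non-adjacent vertices $a$ and $b$.
Some crossing $d$ is interlaced with $a$, and by Lemma \ref{parity} also with $b$.
The splice at $d$ makes $a$ and $b$ adjacent.
Thus every $2$-circle gives $r(P)\le 2$.
If $H(\gamma)$ has three vertices and exactly one edge, the splice at a leaf leaves a $2$-circle, so $r(P)\le 3$.

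Finally, let $H(\gamma)$ be a triangle $abc$.
If a crossing $d$ off $\gamma$ is interlaced with one of $a,b,c$, then it is interlaced with exactly two of them by Lemma \ref{parity}.
The splice at $d$ leaves a path with three vertices, so $r(P)\le 3$.
If there is no such $d$, then after the splice at $a$ the crossing $b$ is interlaced with no other crossing, so $r(P)\le 1$.
\end{proof}

For the rest of this section, assume that $r(P)=4$.
Since $P$ is not reducible, the boundary of each region $F$ is a simple closed curve.
Push its sides slightly out of $F$, keeping the crossings fixed.
This gives a circle $\gamma_F$ through the corners of $F$.
By Proposition \ref{upper}, every region has at least three sides.
By Lemma \ref{parity},
\begin{equation}\label{deg}
\text{a corner of $F$ is coherent if and only if its degree in $H(\gamma_F)$ is even.}
\end{equation}

We say that distinct edges $(e_1,\dots,e_k)$ are \textit{in cyclic order} if one traversal of $P$ meets them in this order.

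\begin{lem}\label{triple}
Let $e$ be a side of a region $F$, running from $a$ to $b$.
Let $u$ and $v$ be the other sides of $F$ at $a$ and at $b$, respectively.
Then $e$ is unlinked if and only if $(u,e,v)$ is in cyclic order.
\end{lem}

\begin{proof}
The edge $e$ is unlinked exactly when, after traversing $e$, the curve returns to $b$ before it returns to $a$.
The three edges are distinct, $v$ is incident to this return to $b$, and $u$ is incident to this return to $a$.
\end{proof}

The next lemma restates, in terms of linked edges, restrictions on trigons and $4$-gons found in \cite{red} and \cite{OS}.

\begin{lem}\label{faces}
Assume that $r(P)=4$.
\begin{enumerate}
\item Every trigon is coherent and has no linked side.
\item If a $4$-gon has exactly two coherent corners and a side joins them, then this side is unlinked.
\item In an alternating $4$-gon, two opposite sides are linked and the other two are unlinked.
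Moreover, along $P$ each pair of opposite sides separates the other pair.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the region in question and put $H=H(\gamma_F)$.

(1) By Proposition \ref{upper} the graph $H$ has no edge. Apply \eqref{deg}.

(2) Let $b,c$ be the coherent corners and $a,d$ the others, and suppose that $bc$ is an edge of $H$.
By \eqref{deg}, each of $b$ and $c$ has exactly one more neighbor, while $a$ and $d$ have odd degree.
If these two neighbors coincide, then $H$ is a paw; otherwise it is a path.
Both cases contradict Proposition \ref{upper}.

(3) All degrees in $H$ are odd, so $H$ is a perfect matching, a claw or $K_4$.
The claw is excluded.
In the other two cases, opposite sides of $F$ are both linked or both unlinked.
Name the sides $e_1,e_2,e_3,e_4$ around $F$, so that $e_1$ runs from $e_4$ to $e_2$.
Then $e_3$ runs from $e_2$ to $e_4$, and $e_2$ runs from $e_3$ to $e_1$.
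By Lemma \ref{triple}, the triples $(e_4,e_1,e_2)$ and $(e_2,e_3,e_4)$ are either both in cyclic order or both not.
So $(e_1,e_2,e_3,e_4)$ or its reverse is in cyclic order.
Hence exactly one of $(e_4,e_1,e_2)$ and $(e_3,e_2,e_1)$ is in cyclic order, and exactly one of $e_1$ and $e_2$ is linked.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof-s}

The proof is by discharging, a method first applied to this problem in \cite{red}.
Here the charges depend on the orientation of $P$, and their movement depends on the order in which $P$ traverses nearby edges.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be prime with $r(P)=4$.
Since $P$ is prime, two regions share at most one edge.
Two regions at opposite corners of a crossing share no edge, because they have the same checkerboard color.

For a region $F$, let $k$ be its number of sides, $s$ its number of coherent corners and $a$ its number of loaded sides.
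Sources and sinks alternate around $F$, so $k-s$ is even.
Both corners of $F$ at the ends of a loaded side are coherent.
Give $F$ the charge $6-k-s$.
There are $c(P)+2$ regions, and each crossing has four corners, two of them coherent.
So the total charge is
\[
6\bigl(c(P)+2\bigr)-4c(P)-2c(P)=12 .
\]
We move the charges until each heavy region has $\frac12$ and no other region has a positive charge.

\medskip
\noindent\textbf{Step 1. The alternating $4$-gons.}
An alternating $4$-gon has charge $2$, and it has two linked sides by Lemma \ref{faces}(3).
It sends $1$ across each of them and is left with $0$.
Every other region now has charge $6-k-s+a$.
In particular, the heavy regions with $(k,a)=(4,3)$, $(4,4)$ and $(5,5)$ have charges $1$, $2$ and $1$, respectively.

\medskip
\noindent\textbf{Step 2. The heavy regions.}
Put $n=2c(P)$, and number the edges by the integers modulo $n$ in their order along $P$.
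Let $F$ be a heavy region.
Name its sides $q_i$, with indices modulo $k$, so that $q_{i+1}$ ends and $q_i$ begins at a crossing $c_i$.
By Lemma \ref{triple}, the side $q_i$ is linked if and only if $(q_{i-1},q_i,q_{i+1})$ is in cyclic order.
If $k=4$, then three of these triples are in cyclic order, and hence so is $(q_0,q_1,q_2,q_3)$.
Thus in every case
\begin{equation}\label{alllinked}
\text{all sides of a heavy region are linked.}
\end{equation}
We may therefore represent the sides by an increasing sequence of integers $q_i$ ($i\in\mathbb Z$) with
\[
q_{i+2}<q_i+n,\qquad q_{i+k}\ge q_i+n ,
\]
and with $q_{i+4}=q_i+n$ when $k=4$.

If $q_i$ is loaded, let $A_i$ be the alternating $4$-gon across it, and let $f_i$ be the side of $A_i$ opposite to $q_i$.
The sides of $A_i$, in order around it, are
\[
q_i,\quad q_{i+1}+1,\quad f_i,\quad q_{i-1}-1 .
\]
They are distinct, and only the first is a side of $F$.
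By Lemma \ref{faces}(3), the second and the fourth are unlinked, and they separate $f_i$ from $q_i$ along $P$.
So we can represent $f_i$ by an integer with
\begin{equation}\label{range}
q_{i+1}+1<f_i<q_{i-1}+n-1 .
\end{equation}

Let $V_i$ be the region opposite to $F$ at $c_i$.
Suppose that $q_i$ and $q_{i+1}$ are both loaded.
The corners of $A_i$ and $A_{i+1}$ are sources and sinks, so $V_i$ has the consecutive sides
\begin{equation}\label{vsides}
f_{i+1}-1,\quad q_i-1,\quad q_{i+1}+1,\quad f_i+1 ,
\end{equation}
and the three corners between them are coherent.
The first and the last of these sides may coincide.
The two middle ones are unlinked sides of $A_{i+1}$ and $A_i$.

Call $c_i$ \textit{open} if $q_i$ and $q_{i+1}$ are loaded and $f_i<q<f_{i+1}$ for some integer $q$ representing a side of $F$.
In this case $f_i+1\ne q$, because $F$ and $V_i$ share no edge.
Together with \eqref{range} this gives
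\[
q_i-1<q_{i+1}+1<f_i+1<f_{i+1}-1<q_i-1+n .
\]
So the four sides \eqref{vsides} are distinct and in cyclic order.
By Lemma \ref{triple} we obtain:
\begin{itemize}
\item[($*$)] If $c_i$ is open, then $V_i$ is not a trigon. If moreover $V_i$ is a $4$-gon, then it is coherent and has no linked side.
\end{itemize}

Suppose that $k=4$ and $q_i$ is loaded.
Then $f_i\ne q_{i+2}$.
We say that $A_i$ \textit{points to} $c_i$ if $f_i<q_{i+2}$, and that it points to $c_{i-1}$ if $f_i>q_{i+2}$.
If both sides of $F$ at this crossing are loaded, then the crossing is open.
Indeed, \eqref{range} gives $f_{i+1}>q_{i+2}$ in the first case and $f_{i-1}<q_{i+2}$ in the second.

Suppose that $k=5$.
By \eqref{range} we have $f_i<q_{i-1}+n\le q_{i+4}<f_{i+3}$.
No $f_j$ is a side of $F$, so one of $c_i,c_{i+1},c_{i+2}$ is open.
This holds for every $i$, and hence $F$ has at least two open crossings.

Now $F$ sends charge through open crossings to the opposite regions, by the following rules.
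\begin{enumerate}
\item[(i)] If $(k,a)=(4,3)$, let $q_i$ be the middle one of the three loaded sides. Then $F$ sends $\frac12$ through the crossing to which $A_i$ points.
\item[(ii)] If $(k,a)=(4,4)$, then for each of the four $A_i$, the region $F$ sends $\frac38$ through the crossing to which $A_i$ points.
\item[(iii)] If $(k,a)=(5,5)$, choose two open crossings of $F$. Then $F$ sends $\frac14$ through each.
\end{enumerate}
We call each single transfer under (i) or (ii) a \textit{packet}.
A region receives at most $\frac34$ through any one crossing, and its two sides at that crossing are unlinked.
By \eqref{alllinked}, heavy regions receive nothing in this step.
So each heavy region ends with exactly $\frac12$.

\medskip
\noindent\textbf{Step 3. The $4$-gons that receive charge in Step 2.}
Let $V$ be such a $4$-gon.
By ($*$) its charge after Step 1 is $-2$.
We claim that $V$ receives at most four packets.

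Consider a packet that $V$ receives from $F$, and let $A_i$ be the alternating $4$-gon that directs it.
Assign the packet to the side $z$ of $V$ that continues $q_i$ along $P$.
The region across $z$ is an alternating $4$-gon $A$.
Let $g$ be the side of $A$ opposite to $z$, and let $\bar z$ be the side of $V$ opposite to $z$.

If $A_i$ points to $c_i$, then $V=V_i$ and $A=A_{i+1}$, and
\[
z=q_i-1,\qquad \bar z=f_i+1,\qquad g=q_{i+2}+1 .
\]
From $f_i<q_{i+2}$ and \eqref{range} we get $z<\bar z<g<f_{i+1}<z+n$.
So $(z,\bar z,g)$ is in cyclic order, and the packet arrives at the terminal point of $z$.

If $A_i$ points to $c_{i-1}$, then $V=V_{i-1}$ and $A=A_{i-1}$, and
\[
z=q_i+1,\qquad \bar z=f_i-1,\qquad g=q_{i+2}-1 .
\]
From $f_i>q_{i+2}$ and \eqref{range} we get $z<f_{i-1}<g<\bar z<z+n$.
So $(z,g,\bar z)$ is in cyclic order, and the packet arrives at the initial point of $z$.

The edges $g$ and $\bar z$ depend only on $V$ and $z$.
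Hence the two cases cannot both occur for the same side $z$.
In either case $z$ determines $F$ and $A_i$.
So each side of $V$ is assigned at most one packet, and the claim follows.

If no $5$-gon sends charge to $V$, then $V$ receives at most $4\cdot\frac12=2$.
If rule (iii) applies at two or more of its corners, then $V$ receives at most $2\cdot\frac14+2\cdot\frac34=2$.
Suppose that rule (iii) applies at exactly one corner.
Then the packets arrive through the other three.
Three or fewer packets carry at most $\frac32$.
If there are four, then two of them arrive through the same crossing and fall under rule (ii), so the four carry at most $2\cdot\frac38+2\cdot\frac12=\frac74$.
Again $V$ receives at most $2$.
Thus its final charge is at most $0$.

\medskip
\noindent\textbf{Step 4. The remaining regions.}
Let $F$ be a region that is not heavy, is not an alternating $4$-gon, and is not covered by Step 3.
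Let $m$ be the number of corners through which it receives charge in Step 2.
Its final charge is at most
\[
w=6-k-s+a+\tfrac34m .
\]
The sides at these $m$ corners are unlinked and join coherent corners.
There are $k$ such sides if $m=k$, and at least $m+1$ if $0<m<k$.
We check that $w\le 0$.

Suppose first that $F$ is coherent, so that $s=k$.
\begin{itemize}
\item If $k=3$, then $a=m=0$ by Lemma \ref{faces}(1) and ($*$), so $w=0$.
\item If $k=4$, then $m=0$ and $a\le 2$, so $w\le 0$.
\item If $k=5$ and $m=5$, then $a=0$ and $w=-\frac14$.
If $k=5$ and $m\le4$, then $a\le 4-m$, and so $w\le0$.
For $m=0$ this bound on $a$ holds because $F$ is not heavy.
\item If $k\ge 6$, then $a+m\le k$, so $w\le 6-k\le 0$.
\end{itemize}

Suppose now that $F$ is not coherent.
Then $k\ge 4$ by Lemma \ref{faces}(1).
If $s=0$, then $k\ge 6$ and $a=m=0$, so $w\le 0$.
If $s\ge 1$, then at most $s-1$ sides join two coherent corners.
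Hence $a+m\le s-1$ and $w\le 5-k$, which suffices for $k\ge 5$.
The only case left is $k=4$ and $s=2$.
Here $m=0$, and $a=0$ by Lemma \ref{faces}(2), so $w=0$.

\medskip
The total charge is still $12$, so there are at least $24$ heavy regions.

Finally, let $c$ be a crossing of a heavy region $F$.
At least one side of $F$ at $c$ is loaded.
The alternating $4$-gon across it has a second side at $c$.
This side is unlinked, and it is a side of the region opposite to $F$ at $c$.
That region is not heavy by \eqref{alllinked}, and the other two regions at $c$ are not coherent.
So $F$ is the only heavy region at $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
Suppose that $r(P)=4$.

(1) Splices that make a summand of $P$ reducible also make $P$ reducible, as noted in \cite{OS}.
So a prime summand $P_1$ of $P$ has reductivity four.
By Theorem \ref{main} we have $c(P)\ge c(P_1)\ge 4\cdot 24=96$.

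(2) Let $P$ be prime, with $N_4$ heavy $4$-gons and $N_5$ heavy $5$-gons.
An alternating $4$-gon has only two linked sides, so there are at least $(3N_4+5N_5)/2$ alternating $4$-gons.
Adding the heavy $4$-gons, we find at least $\frac52(N_4+N_5)\ge 60$ regions that are $4$-gons.

(3) In a prime curve, the loaded sides of a heavy region belong to distinct alternating $4$-gons, and there are at least three of them.
\end{proof}

\section{Simultaneous splices}\label{sim-s}

Let $S$ be a set of crossings of $P$, with a splice chosen at each.
Define a symmetric matrix $M_S$ over $\mathbb Z/2$, indexed by $S$, as follows.
An off-diagonal entry is $1$ if and only if the two crossings are interlaced.
A diagonal entry is $1$ if and only if the chosen splice is non-Seifert.
We use the extended Cohn--Lempel equality \cite{CL}, \cite{Tr}:
\textit{performing all the chosen splices yields $1+\dim\ker M_S$ closed curves.}

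\begin{lem}\label{lower}
Suppose that the splices at $S$ turn $P$ into a reducible spherical curve.
Then $P$ has a $k$-circle $\gamma$ with $k\le |S|+1$ that satisfies the following.
\begin{enumerate}
\item If $k=|S|+1$, then $H(\gamma)$ has an odd number of spanning trees.
\item If $k=3$ and $|S|\le 3$, then $H(\gamma)$ has an edge.
\end{enumerate}
\end{lem}

\begin{proof}
The new curve has one component, so $M_S$ is nonsingular.
It has a crossing $x$ with two opposite corners in the same region.
This region consists of regions of $P$ joined by channels.
Connect the two corners by an arc that runs through as few channels as possible, and close it up through $x$.
The result is a circle $\gamma$ of $P$.
Its crossings are $x$ and the members of a subset $S_0$ of $S$.

At each $c\in S_0$, the circle runs along the channel opened by the splice.
By Lemma \ref{parity}, this splice is non-Seifert if and only if $c$ has odd degree in $H(\gamma)$.
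So the principal submatrix of $M_S$ on $S_0$ is the Laplacian of $H(\gamma)$ modulo $2$, with the row and column of $x$ removed.

If $k=|S|+1$, then $S_0=S$, and (1) follows from the matrix-tree theorem.
If $k=3$ and $H(\gamma)$ has no edge, then $M_S$ has a zero principal submatrix of size $2$.
When $|S|\le 3$ this makes $M_S$ singular, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Since $t(P)\le r(P)\le 4$ by \cite{red}, (2) implies (1).
Proposition \ref{upper} shows that (1) implies (3).

Assume (3), and suppose that $t(P)\le 3$.
Take $S$ with $|S|\le 3$ and a $k$-circle $\gamma$ as in Lemma \ref{lower}.
Condition (3) and Lemma \ref{lower}(2) exclude $k\le 3$.
So $k=4=|S|+1$, and $H(\gamma)$ has an odd number of spanning trees.
The connected graphs on four vertices are the path, the claw, the paw, the $4$-cycle, $K_4$ minus an edge, and $K_4$.
They have $1$, $1$, $3$, $4$, $8$ and $16$ spanning trees, respectively.
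This contradicts (3), so (3) implies (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Put $m=3\ell+1$.
The curve $P$ is the projection of the closed braid $(\sigma_1\sigma_2)^m$.
Number its crossings by the integers modulo $2m$, in the order of the braid word.
The regions are two $m$-gons and the $2m$ trigons with corners $j,j+1,j+2$.

For each checkerboard color, form the graph whose vertices are the regions of that color and whose edges are the crossings.
Both graphs are wheels with $m\ge 4$ spokes.
A $k$-circle gives a closed walk along $k$ distinct edges in one of them.
Hence $P$ has no $1$-circle or $2$-circle, and the crossings of any $3$-circle are the corners of a trigon.

Along $P$, the labels of the crossings increase alternately by $1$ and by $2$.
So the Gauss word is the concatenation of the blocks $(3i,\,3i+1)$ for $i=0,\dots,2m-1$, and it is invariant as a cyclic word under $j\mapsto j+1$.
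Put $u=(2m+1)/3$, so that $3u\equiv 1 \pmod{2m}$ and $0<u<2u-1<2m-1$.
The blocks with $i=0$, $u$, $2u-1$ and $2u$ are $(0,1)$, $(1,2)$, $(-1,0)$ and $(2,3)$, respectively.
Thus the crossings $0,1,2$ occur in the order
\[
0,\ 1,\ 1,\ 2,\ 0,\ 2 .
\]
Only $0$ and $2$ are interlaced.
So the graph of every $3$-circle has exactly one edge, and hence no spanning tree.
Lemma \ref{lower}(1) now gives $t(P)\ge 3$, and Proposition \ref{upper} gives $t(P)\le r(P)\le 3$.
\end{proof}

\begin{rem}
By \cite[Proposition 2.4]{OS}, every curve with at most ten crossings has $r(P)\le 2$, except the standard projection of the $(3,4)$-torus knot.
This curve, which has eight crossings, is therefore the unique smallest one with $t(P)>2$.
\end{rem}

\end{document}
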